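# Combings, Quadratic Dehn Functions and the Conjugacy Problem

Claude

*Autonomous unpublished manuscript*

In [NR] Neumann and Reeves determine when a central extension is biautomatic, and remark on what survives for automatic and asynchronously automatic structures. One reason these distinctions matter is algorithmic. Biautomatic groups have solvable conjugacy problem, but for automatic groups this is Question 2.5.8 of [ECHLPT], which is still open (see [BRS]).

An automatic group is asynchronously automatic, is synchronously combable, and has at most quadratic Dehn function. No one of these properties solves the conjugacy problem. Miller [Mi], using [BGSS], gave asynchronously automatic groups with unsolvable conjugacy problem; their Dehn functions are cubic. Bridson [B1], [B2] gave combable ones, with a cubic upper bound. Rips conjectured that a quadratic Dehn function would suffice. Olshanskii and Sapir proved this for multiple HNN extensions of free groups [OS1], and later disproved it in general by a long analysis of $S$-machines [OS2]. As far as we know, their group is not known to be combable, residually finite, or of type $F_3$.

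We show that the three properties do not suffice even together.

**Theorem A.** *For every $k\ge1$ there is a group $H$ with unsolvable conjugacy problem such that:*

1. *$H$ is asynchronously automatic and synchronously combable;*
2. *$H$ has quadratic Dehn function, and acts freely and cocompactly on a Lipschitz $k$-connected polyhedral complex;*
3. *$H$ has a finite $K(H,1)$;*
4. *$H$ is an undistorted subgroup of a right-angled Artin group.*

*Indeed, conjugacy to one fixed element of $H$ is undecidable.*

In particular Rips's conjecture fails for torsion-free groups with finite classifying space, and for subgroups of $GL_n(\mathbb Z)$, since right-angled Artin groups are linear over $\mathbb Z$ [HW]. The theorem also strengthens Bridson's result [B3] that a finitely presented subgroup of a right-angled Artin group can have unsolvable conjugacy problem. It does not settle the question for automatic groups, as we do not obtain a structure that is regular and synchronous at once.

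The proof is short and independent of [OS2]. The group $H$ acts on a level set of a height function, as in Bestvina–Brady [BB]. Heights distinguish conjugacy classes, an idea used for finite subgroups by Feighn–Mess [FM] and Leary–Nucinkis [LN]. We use two heights as the counters of a Minsky machine. The Dehn function is controlled by storing unwanted height in one of several direct factors. This principle underlies the quadratic Dehn functions of the Stallings–Bieri groups [DERY], [CF], and we implement it by Whitney decompositions as in [LS], [Y]. The point which makes the two ideas compatible is that a counter is tested only where its height vanishes, and there nothing needs to be stored.

## 1. Basic Definitions

An *asynchronous automatic structure* on a group $H$ is a regular language mapping onto $H$, in which words with adjacent values uniformly fellow-travel after monotone reparametrization. Ours will be bijective, so this definition, which is that of [NR], agrees with that of [ECHLPT].

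A *synchronous combing* assigns to each $g\in H$ a path $\sigma_g\colon\mathbb N\to H$ which starts at $1$, moves at most one edge at a time, and is eventually constant at $g$. One requires $d(\sigma_g(t),\sigma_{g'}(t))$ to be uniformly bounded for adjacent $g,g'$. Pauses are allowed, as in [B1].

A metric space $Y$ is *Lipschitz $k$-connected* if there is a constant $C$ such that, for $0\le j\le k$, each $\lambda$-Lipschitz map $S^j\to Y$ extends to a $C\lambda$-Lipschitz map of the ball $B^{j+1}$. Coning along geodesics shows that a CAT(0) space has this property for every $k$.

A *right-angled Artin group* has a finite set of standard generators, and its relations say that certain pairs of them commute. It acts freely and cocompactly on a CAT(0) cube complex whose 1-skeleton is its Cayley graph. A *special subgroup* is one generated by standard generators; it spans a convex subcomplex. We need the following known facts ([Se] for part 1; [HM] for the rest).

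**Proposition 1.1.** *In a right-angled Artin group the following hold.*

1. *Let $u=u_1\cdots u_r$, where each $u_j$ is a nonempty product of distinct, pairwise non-commuting standard generators, and the generators in different $u_j$ are distinct and commute. The centralizer of $u$ is $\langle u_1\rangle\times\dots\times\langle u_r\rangle\times S$, where $S$ is generated by the other standard generators that commute with all the letters of $u$.*
2. *The shortlex normal forms make up a regular language. Right multiplication by a letter $y$ inserts $y$ in the normal form, or deletes $y^{-1}$, at a place followed only by letters commuting with $y$.*
3. *If $S$ is special, each coset $Sr$ has a unique shortest element. It is the one whose normal form has no letter of $S$ that can be commuted to the front.* ∎

We also use the following form of the Whitney decomposition. It is obtained by triangulating the Whitney cubes of [St, Ch. VI] and subdividing barycentrically.

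**Lemma 1.2.** *Let $U\subset\mathbb R^n$ be bounded and open, and put $\rho(y)=d(y,\mathbb R^n-U)$. Then $U$ has a locally finite triangulation such that on each simplex the diameter is at most $C\rho$ and the barycentric coordinates are $(C/\rho)$-Lipschitz, with $C$ depending only on $n$. Its vertices can be coloured $1,\dots,n+1$ so that adjacent vertices have different colours.* ∎

**Definition.** A *counter graph* is a finite connected directed graph $\mathcal G$ with a base vertex $s_0$. Its vertices are called *states*. Each edge $e$ is either a *shift*, carrying a vector $\delta_e\in\mathbb Z^2$, or an *$i$-test* with $i\in\{1,2\}$, in which case we put $\delta_e=0$. A *configuration* is a pair $(s,x)$ with $s$ a state and $x\in\mathbb Z^2$. An edge $e$ from $s$ to $s'$ links $(s,x)$ to $(s',x+\delta_e)$, provided that $x_i=0$ if $e$ is an $i$-test. We write $\approx$ for the equivalence relation these links generate.

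Thus edges may be used backwards, counters may be negative, and there is no test for being nonzero. The problem is nevertheless undecidable, by Conway's arithmetic encoding [Co] of Minsky machines [Ms].

**Lemma 1.3.** *There are a counter graph and an integer $n_*$ for which the set $\{n:(s_0,(n,0))\approx(s_0,(n_*,0))\}$ is not recursive.*

*Proof.* Take a two-register machine with unsolvable halting problem which empties its registers before halting. Give its instructions distinct primes $\pi_j>3$. Encode instruction $j$ with register contents $\alpha,\beta$ as $2^\alpha3^\beta\pi_j$, and let $n_*$ be the prime of the halting instruction.

A step of the machine multiplies the code by a positive rational that depends only on the residue of the code modulo $M=6\prod\pi_j$. We therefore obtain a set $\Sigma\subset\{0,\dots,M-1\}$ and a partial function on $\mathbb Z$,
$$f(n)=a_rn\qquad\text{for } n\equiv r \pmod M,\ r\in\Sigma,$$
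with $a_r>0$ and $a_rr,\,a_rM\in\mathbb Z$. It is undefined at $n_*$, and the set of $n$ having $n_*$ as an iterate is not recursive. This set is the class of $n_*$ under the equivalence relation generated by $n\sim f(n)$.

Take states $s_0,s_1,s$, and states $v_r,v_r'$ for $r\in\Sigma$. For each $r$ take

- a 2-test from $s_0$ to $v_r$;
- a shift $(-r,a_rr)$ from $v_r$ to $v_r'$;
- a shift loop $(-M,a_rM)$ at $v_r'$;
- a 1-test from $v_r'$ to $s_1$.

A class of configurations under these two shifts contains at most one that passes the 2-test, and at most one that passes the 1-test. It contains both exactly when the first is $(v_r,(n,0))$ with $n\equiv r$, and then the second is $(v_r',(0,f(n)))$.

Finally take a 1-test from $s_1$ to $s$, a shift loop $(1,-1)$ at $s$, and a 2-test from $s$ to $s_0$. These join $(s_1,(0,n))$ to $(s_0,(n,0))$ and make no other connections between configurations at $s_0$ and $s_1$. Hence on the configurations $(s_0,(n,0))$ the relation $\approx$ is generated by $n\sim f(n)$. ∎

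## 2. The Group and its Conjugacy Problem

Fix a counter graph $\mathcal G$ as in Lemma 1.3, and put $m=k+2$. Let
$$A=\langle b,p,q,c\mid [b,p]=[p,q]=[q,c]=1\rangle ,$$
and define $\eta\colon A\to\mathbb Z$ by $\eta(p)=\eta(q)=1$ and $\eta(b)=\eta(c)=0$.

Let $P$ be generated by two copies $\langle b_i,p_i,q_i,c_i\rangle$ of $A$, where $i=1,2$, with the further relations that $p_1$ commutes with the second copy and $p_2$ with the first. Put
$$R_1=R_2=A^m,\qquad R=R_1\times R_2,\qquad \Gamma=P\times R .$$
Define $h=(h_1,h_2)\colon\Gamma\to\mathbb Z^2$ as follows: $h_i$ is $\eta$ on the $i$-th copy of $A$ in $P$ and on each factor of $R_i$, and is zero on all other generators. For $x\in\mathbb Z^2$ write $p^x=p_1^{x_1}p_2^{x_2}$, so that $h(p^x)=x$.

For a shift $e$ put $C_e=\Gamma$. For an $i$-test $e$ let $C_e$ be generated by those standard generators of $\Gamma$ that $h_i$ kills. Let
$$G=\langle\,\Gamma,\ t_e\ (e\text{ an edge of }\mathcal G)\mid t_e\text{ commutes with }C_e\,\rangle ,$$
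and extend $h$ to $G$ by $h(t_e)=\delta_e$. Then $G$ is a right-angled Artin group. It is also a multiple HNN extension of $\Gamma$. Its Bass–Serre tree $T$ has vertices $g\Gamma$, and edges $gC_e$ *of type $e$* running from $g\Gamma$ to $gt_e\Gamma$.

Call the edge $gC_e$ *admissible* if $e$ is a shift, or if $e$ is an $i$-test and $h_i(g)=0$. This does not depend on the representative $g$.

We grow a subtree $T_0$, whose vertices carry states, from the vertex $\Gamma$ with state $s_0$. At a vertex of state $s$ we adjoin all admissible outgoing edges whose type starts at $s$, and all admissible incoming edges whose type ends at $s$. The other end of an adjoined edge gets the state at the other end of its type. Since $T$ is a tree, no conflict arises.

The same rule generates $T_0$ from any one of its vertices, and the rule is invariant under $\ker h$. Consequently:

$(*)$ *An element of $\ker h$ which takes some vertex of $T_0$ to a vertex of $T_0$ with the same state preserves $T_0$ and all the states.*

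**Definition.** $H$ is the subgroup of $\ker h$ that preserves $T_0$ and its states.

We describe the stabilizers. Put $w_i=p_iq_i^{-1}$. Eliminating the $q_i$ from the presentation of $P$ gives
$$P=D\rtimes\langle p_1,p_2\rangle ,$$
where $D$ is free on $b_1,c_1,w_1,b_2,c_2,w_2$. Here $p_ic_ip_i^{-1}=w_ic_iw_i^{-1}$, and $p_i$ commutes with the other five basis elements.

The map $r\mapsto\bar r=rp^{-h(r)}$ embeds $R$ in $\Gamma$, and
$$N:=\Gamma\cap\ker h=D\rtimes\bar R,\qquad N\cap C_e=D_e\rtimes\bar R_e .$$
Here $R_e=R\cap C_e$ is a special subgroup of $R$. For a shift, $D_e=D$. For an $i$-test, $D_e$ is generated by the five basis elements other than $w_i$.

**Proposition 2.1.** *$H$ has a finite $K(H,1)$.*

*Proof.* Since $h(\Gamma)=\mathbb Z^2$, the group $\ker h$ is transitive on the vertices of $T$. It is also transitive on the admissible edges of each type $e$, because $h(C_e)$ is $\mathbb Z^2$ for a shift and $\{x:x_i=0\}$ for an $i$-test. By $(*)$ we get $H\backslash T_0=\mathcal G$, with vertex groups isomorphic to $N$ and edge groups isomorphic to the groups $N\cap C_e$. Each of these is an extension of a right-angled Artin group by a finitely generated free group, and so has a finite classifying space. ∎

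Let $u\in\Gamma$ be the product of $b_1c_1b_2c_2\in P$ and the elements $bc$ of all $2m$ factors of $R$. For $x\in\mathbb Z^2$ put $u_x=p^xup^{-x}$. This lies in $N$, and hence in $H$.

**Proposition 2.2.** *The elements $u_x$ and $u_y$ are conjugate in $H$ if and only if $(s_0,x)\approx(s_0,y)$. Hence conjugacy to $u_{(n_*,0)}$ in $H$ is undecidable.*

*Proof.* Every $t_e$ commutes with all the letters of $u$, and no generator of $\Gamma$ does. By Proposition 1.1.1 the centralizer of $u$ in $G$ is therefore $L\times F$, where $F$ is free on the $t_e$ and $L\cong\mathbb Z^{2m+1}$ lies in $N$. So the elements $g\in G$ with $g^{-1}u_xg=u_y$ are exactly those of the form
$$g=p^x\,z\,t_{e_1}^{\epsilon_1}\cdots t_{e_n}^{\epsilon_n}\,p^{-y},$$
with $z\in L$ and the word in the $t_e$ freely reduced.

This expression traces the geodesic of $T$ from $\Gamma$ to $g\Gamma$. The prefix preceding its $j$-th stable letter has height
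$$x^{(j)}=x+\sum_{l<j}\epsilon_l\delta_{e_l}.$$
By $(*)$, we have $g\in H$ if and only if $h(g)=0$ and $g\Gamma$ is a vertex of $T_0$ with state $s_0$. This says precisely that

- $e_1^{\epsilon_1}\cdots e_n^{\epsilon_n}$ is a closed path in $\mathcal G$ at $s_0$;
- the $i$-th coordinate of $x^{(j)}$ vanishes whenever $e_j$ is an $i$-test;
- $x^{(n+1)}=y$.

These are the conditions for the path to link $(s_0,x)$ to $(s_0,y)$. Any chain of links can be made reduced by deleting backtracks, so the first statement follows.

As $H$ is finitely generated and $G$ has solvable word problem, a word for $u_{(n,0)}$ in the generators of $H$ can be found effectively. The second statement now follows from Lemma 1.3. ∎

## 3. Lipschitz Connectivity

Let $X$ be the CAT(0) cube complex of $G$, and $X_A$ that of $A$. Extend $h$ and $\eta$ affinely over the cubes, giving Lipschitz maps $X\to\mathbb R^2$ and $X_A\to\mathbb R$.

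The complex $X$ is a tree of spaces over $T$. Over a vertex lies a copy of the complex of $\Gamma$. Over an edge of type $e$ lies a *strip*, the product of the complex of $C_e$ with an interval. Let $Z$ be the part of $X$ over $T_0$. It is convex, and hence CAT(0). Put
$$Y=Z\cap h^{-1}(0).$$

By $(*)$, two vertices of $Z$ with the same state and height lie in the same $H$-orbit. Every point of $Y$ lies in a cube with vertices of bounded height. So $H$ acts freely and cocompactly on the polyhedral complex $Y$.

**Lemma 3.1.** *Let $i\in\{1,2\}$.*

1. *The function $h_i$ vanishes on every $i$-test strip of $Z$.*
2. *Each component of the complement in $Z$ of the open $i$-test strips is a convex subcomplex of the form $X_A^m\times Z'$. On it
$$h_i(x_1,\dots,x_m,z)=\eta(x_1)+\dots+\eta(x_m)+h'(z)$$
for some function $h'$, and $h_{3-i}$ depends only on $z$.*
3. *Through each $x\in X_A$ there is a geodesic line $\ell$ with $\ell(0)=x$ and $\eta(\ell(s))=\eta(x)+s$.*

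*Proof.* Part 1 holds because the strip is admissible and $h_i$ kills $C_e$ and $t_e$.

For part 2, the subgroup $R_i$ is a direct factor of the special subgroup generated by $\Gamma$ and the $t_e$ for which $e$ is not an $i$-test. The component lies in a translate of the complex of this subgroup. It is a union of vertex spaces and strips over a subtree, and each of these contains the whole factor $X_A^m$ belonging to $R_i$.

For part 3, every point of $X_A$ lies in the plane of a coset of $\langle b,p\rangle$, $\langle p,q\rangle$ or $\langle q,c\rangle$. Take a line in this plane in the direction $p$ or $q$. ∎

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ depending only on $\mathcal G$ and $m$.

**Proposition 3.2.** *Let $n\le m-1$, and let $F\colon B^n\to Z$ be $\lambda$-Lipschitz with $h_iF=0$ on $\partial B^n$. Then there is a map $F'\colon B^n\to Z$ with Lipschitz constant $\lesssim\lambda$ such that $F'=F$ on $\partial B^n$, $\;h_iF'=0$, and $h_{3-i}F'=h_{3-i}F$.*

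*Proof.* Let $U=\{y:h_iF(y)\neq0\}$, an open subset of the interior of the ball. Let $\rho$ and a coloured triangulation of $U$ be as in Lemma 1.2. Then $|h_iF|\lesssim\lambda\rho$. We put $F'=F$ outside $U$.

By Lemma 3.1, each component of $U$ maps into a single product $X_A^m\times Z'$. We write $F_1,\dots,F_m$ for the first $m$ coordinates of $F$ there. Only $F_1,\dots,F_{n+1}$ will be changed, so $h_{3-i}F$ is unaffected.

Let $\beta_v$ be the barycentric coordinate of the vertex $v$, and put
$$\psi_v=\min\{1,\,2(n+1)\beta_v\},\qquad \theta_v=\max\Bigl\{0,\,\beta_v-\frac1{2(n+1)}\Bigr\},\qquad \varphi_v=\frac{\theta_v}{\sum_{v'}\theta_{v'}} .$$
At most $n+1$ of the $\beta_v$ are nonzero at any point, so $\sum\theta_v\ge\frac12$. Thus on each simplex $\psi_v$ and $\varphi_v$ have Lipschitz constants $\lesssim1/\rho$. Also $\sum\varphi_v=1$, and $\psi_v=1$ wherever $\varphi_v>0$.

We first make one coordinate constant near each vertex. If $v$ has colour $l$, put $x_v=F_l(v)$. On the star of $v$, replace $F_l(y)$ by the point at fraction $\psi_v(y)$ along the geodesic from $F_l(y)$ to $x_v$. Open stars of vertices of the same colour are disjoint, and $\psi_v$ vanishes on the link of $v$. So this defines a continuous map $\tilde F\colon U\to Z$.

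On a simplex containing $v$ we have $d(F_l(y),x_v)\lesssim\lambda\rho(y)$. By convexity of the CAT(0) metric,
$$d(\tilde F_l(y),\tilde F_l(y'))\le d(F_l(y),F_l(y'))+|\psi_v(y)-\psi_v(y')|\,d(F_l(y),x_v)\lesssim\lambda|y-y'| .$$
Also $d(\tilde F,F)\lesssim\lambda\rho$. Hence the function $\Delta=h_i\tilde F$ satisfies $|\Delta|\lesssim\lambda\rho$, and has Lipschitz constant $\lesssim\lambda$ on each simplex.

We now cancel $\Delta$ using the constant coordinates. Let $\ell_v$ be a line through $x_v$ as in Lemma 3.1.3. Where $\psi_v=1$ we have $\tilde F_l=x_v$, and there we replace this coordinate by
$$F_l'(y)=\ell_v\bigl(-\varphi_v(y)\Delta(y)\bigr).$$
Elsewhere we keep $\tilde F_l$. The result $F'$ is continuous, and
$$h_iF'=\Delta-\sum_v\varphi_v\Delta=0 .$$
On each simplex $\varphi_v\Delta$ has Lipschitz constant $\lesssim(1/\rho)(\lambda\rho)+\lambda\lesssim\lambda$. The same bound therefore holds for $F'$. Moreover $d(F',F)\lesssim\lambda\rho$.

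Finally let $y,y'\in B^n$. If the segment between them lies in $U$, it meets finitely many simplices, and we add the estimates along it. Otherwise $\rho(y),\rho(y')\le|y-y'|$, and we compare $F'$ with $F$ at both points. In either case $d(F'(y),F'(y'))\lesssim\lambda|y-y'|$. ∎

**Corollary 3.3.** *$Y$ is Lipschitz $k$-connected. The group $H$ is undistorted in $G$ and has quadratic Dehn function.*

*Proof.* Give $Y$ the metric restricted from $X$. Let $S^j\to Y$ be $\lambda$-Lipschitz, with $j\le k$. Extend it to $B^{j+1}\to Z$ by coning. As $j+1\le m-1$, we may apply Proposition 3.2 with $i=1$ and then with $i=2$. This gives an extension into $Y$ with Lipschitz constant $\lesssim\lambda$.

The case $j=0$ shows that the path metric of $Y$ is bi-Lipschitz equivalent to the restricted metric. Since $H$ acts properly and cocompactly on $Y$, it is undistorted in $G$.

The case $j=1$ shows that a loop of length $n\ge1$ bounds a disc with Lipschitz constant $\lesssim n$. Cut this disc into $\lesssim n^2$ pieces with images of bounded diameter, and move their vertices to an $H$-orbit. We obtain a van Kampen diagram with $\lesssim n^2$ faces of bounded perimeter. Thus the Dehn function is at most quadratic. It is not subquadratic, since $H$ contains $\mathbb Z^2$ and so is not hyperbolic. ∎

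## 4. Normal Forms

Put $\bar t_e=t_ep^{-\delta_e}$, an element of $\ker h$. It commutes with $\bar R_e$. If $e$ is a test it also commutes with $D_e$. If $e$ is a shift it acts on $D$ as $p^{-\delta_e}$ does. For $t=\bar t_e^{\pm1}$ we write $C_t,R_t,D_t$ for $C_e,R_e,D_e$.

Let $\Theta$ be the graph with vertex set $\{g\in\ker h:g\Gamma\in T_0\}$, whose edges are given by right multiplication by the following *letters*:

- the basis elements of $D$, and their inverses;
- the elements $\bar y$, for $y^{\pm1}$ a standard generator of $R$;
- $\bar t_e$ at vertices whose state is the start of $e$, and $\bar t_e^{-1}$ at vertices whose state is the end of $e$.

The transitivity noted in the proof of Proposition 2.1 shows that $\Theta$ is connected. The group $H$ acts freely on $\Theta$, with one orbit of vertices for each state. Contracting the lifts of a maximal tree of $\mathcal G$ turns $\Theta$ into a Cayley graph of $H$. So it suffices to construct our paths in $\Theta$.

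**Definition.** A *normal form* is a word
$$r_0d_0\;t_1\;r_1d_1\;t_2\cdots t_n\;r_nd_n$$
such that:

1. the $t_j$ are letters $\bar t_e^{\pm1}$ that spell a path in $\mathcal G$ from $s_0$;
2. each $r_j$ is a shortlex word in $\bar R\cong R$, which for $j\ge1$ is shortest in the coset $R_{t_j}r_j$;
3. each $d_j$ is a reduced word in $D$, which for $j<n$ is shortest in the coset $d_jD_{t_{j+1}}$;
4. if $t_{j+1}=t_j^{-1}$, then $r_jd_j$ is not empty.

Condition 3 says that $d_j$ is empty before a shift, and is empty or ends in $w_i^{\pm1}$ before an $i$-test. Together with Proposition 1.1, this shows that the normal forms make up a regular language.

**Lemma 4.1.** *Distinct normal forms have distinct values.*

*Proof.* By conditions 2–4, a normal form traces a geodesic in $T$. Two normal forms with the same value therefore have the same letters $t_j$. Their prefixes preceding $t_j$ differ on the right by an element $z_j\in N\cap C_{t_j}$. Thus, with $z_0=z_{n+1}=t_0=1$,
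$$r_j'd_j'=(t_j^{-1}z_jt_j)^{-1}\,r_jd_j\,z_{j+1}\qquad(0\le j\le n).$$
Let $\bar y_j$ be the $\bar R$-component of $z_j$. Projecting to $R$ gives $r_j'=y_j^{-1}r_jy_{j+1}$. By condition 2 and downward induction on $j$, we get $y_j=1$ and $r_j'=r_j$ for all $j$. Hence $z_j\in D_{t_j}$. Condition 3 and upward induction now give $z_j=1$ and $d_j'=d_j$. ∎

In a normal form, call the letters $b_i^{\pm1},c_i^{\pm1}$ of $D$ *marks*. Call the possibly empty subwords into which they divide it *gaps*.

**Lemma 4.2.** *There is a constant $K$ with the following property. Let $W$ be a normal form, and $y$ a letter available at its endpoint. Then the value of $Wy$ has a normal form $W'$, obtained from $W$ by inserting or deleting at most $K$ letters in each gap, and possibly one mark at the end. Corresponding vertices of the paths $W$ and $W'$ are at distance at most $K$ in $\Theta$.*

*Proof.* We first note the effect of conjugating a reduced word of $D$ by $p^x$, for bounded $x$. Each $c_i^{\pm1}$ is replaced by $w_i^{x_i}c_i^{\pm1}w_i^{-x_i}$. No marks cancel, since the subword between two mutually inverse consecutive marks is replaced by a conjugate of itself. So only boundedly many letters change, at the ends of each gap. We call this a *twist*.

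If $y$ is a letter of $D$, we append it to $d_n$ and reduce.

Suppose $y$ is a letter of $\bar R$. Move it to the left past $d_n$, which twists $d_n$. If $n=0$, or if $r_ny$ is shortest in its coset, then by Proposition 1.1.2 we insert or delete one letter of $r_n$ and stop. Otherwise, by Proposition 1.1.3, $y$ lies in $\bar R_{t_n}$ and commutes with every letter of $r_n$. Move it past $r_n$ and $t_n$, and repeat with $r_{n-1}d_{n-1}$.

Condition 3 survives this process. Indeed, if $y$ has passed an $i$-test, it acts on $D$ as a power of $p_{3-i}$, and so preserves the property of ending in $w_i^{\pm1}$. Condition 4 survives too. It could fail only if $y$ passed $t_{j+1}=t_j^{-1}$ and then cancelled $r_j=y^{-1}$. But then $r_j\in R_{t_j}$, contrary to condition 2.

Suppose finally that $y=t$ is a stable letter. Write $d_n=d'd''$, with $d'$ shortest in $d_nD_t$. Let $d'''$ be the reduced word for $t^{-1}d''t$. It equals $d''$ for a test, and is a twist of $d''$ for a shift. If $n\ge1$, $t=t_n^{-1}$ and $r_nd'$ is empty, then $W'$ ends in $r_{n-1}d_{n-1}d'''$. Here $d_{n-1}d'''$ is reduced, by condition 3. In all other cases $W'$ ends in $r_nd'\,t\,d'''$.

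In each case the changes in the gaps are as claimed. Corresponding prefixes differ by $1$ or $y$, times boundedly many letters $w_i^{\pm1}$, so corresponding vertices are a bounded distance apart. ∎

**Proposition 4.3.** *$H$ is asynchronously automatic and synchronously combable.*

*Proof.* By Lemmas 4.1 and 4.2 and the connectedness of $\Theta$, each vertex of $\Theta$ has exactly one normal form. Normal forms of adjacent vertices asynchronously fellow-travel. Those with values in $H$ are the ones ending in state $s_0$, which is a regular condition. This gives the asynchronous automatic structure.

For the combing we reparametrize, in the spirit of [B1]. We spend time $2^j$ on each letter that is preceded by exactly $j$ marks.

Let $W,W'$ be normal forms of adjacent vertices. By Lemma 4.2, corresponding vertices preceded by $j$ marks are reached at times differing by at most
$$K(1+2+\dots+2^j)<2^{j+1}K .$$
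At a given time one of the paths, say $W$, is not ahead of the other with respect to this correspondence. Suppose it is at a vertex preceded by $j$ marks. If $W$ has finished, then $W'$ is within a bounded number of letters of its own end, and we are done. If not, $W'$ passed the corresponding vertex at most $(2K+1)2^j$ time units earlier. Each of its later letters takes time at least $2^j$, so it has since traversed at most $2K+1$ letters. The two paths are therefore a uniformly bounded distance apart at all times. ∎

*Proof of Theorem A.* Part 1 is Proposition 4.3. Parts 2 and 4 are Corollary 3.3, and part 3 is Proposition 2.1. The undecidability is Proposition 2.2. ∎

## 5. Questions

The main question remains that of [ECHLPT]: can an automatic group have unsolvable conjugacy problem? Our paths form a regular language, and they can be synchronized, but the synchronization takes exponential time and is not given by a finite automaton.

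The combing of an automatic group can be taken to have linear length. Is there a group with a synchronous combing of linear length and unsolvable conjugacy problem? Such a combing gives large-scale Lipschitz extensions in all dimensions at once. Proposition 3.2 needs $n+1$ factors to treat an $n$-ball, and each new factor raises the dimension of the group, so our method gives only one $k$ at a time. By Theorem A, on the other hand, no solution of the conjugacy problem for automatic groups can rest only on Lipschitz connectivity up to a fixed dimension.

For $k=1$ our group has cohomological dimension at most $14$. What is the least dimension of a group with finite classifying space, quadratic Dehn function and unsolvable conjugacy problem? In view of [OS1], might Rips's conjecture be true in dimension two?
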